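\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[Bases of primitive schurian antisymmetric schemes]{A short proof that primitive
schurian antisymmetric coherent configurations have bases of size at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponomarenko proved that the coherent configuration of a primitive permutation group of
odd order has a base of size at most~$3$. His proof depends on computer calculations and
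on the theory of normal Schur rings over cyclic groups. We give a short inductive proof
that needs neither. The accompanying results on generalized bases and on schurian
tournaments follow from it.
\end{abstract}
\maketitle

\section{Introduction}

A set of points is a {\it base} of a coherent configuration $\X$ if the only fission
of~$\X$ in which each of these points forms a fiber is the complete one (see
Section~\ref{sec:cc} for the terminology). Write $b(\X)$ for the least size of a base, and
$\inv(G)$ for the coherent configuration of a permutation group~$G$. Every base of
$\inv(G)$ is a base of~$G$, but the converse fails badly, as $2$-transitive groups show.
Our aim is a simple proof of the main theorem of~\cite{P}.

\begin{theorem}[Ponomarenko]\label{main}
If $G$ is a primitive permutation group of odd order, then $b(\inv(G))\le 3$.
\end{theorem}

Such a group is affine, with an irreducible linear group $K$ as a point stabilizer. As
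in~\cite{P}, we distinguish three cases. They are simplified as follows.

\smallskip
{\it The group $K$ is imprimitive.} In~\cite{P} this case rests on bounds for bases of
wreath products and exponentiations, and on Theorem~\ref{gen} below. We carry a slightly
stronger statement through the induction. A base is then written down at once by
choosing signs of coordinates (Section~\ref{sec:imp}).

\smallskip
{\it The group $K$ lies in $\GaL(1,q)$.} Here \cite{P} quotes a theorem on cyclotomic
schemes that is obtained in~\cite{EP02} from the theory of normal Schur rings and the
Carlitz--McConnel theorem. We prove what is needed directly, by reducing Fourier
coefficients modulo the characteristic (Section~\ref{sec:semi}).

\smallskip
{\it The group $K$ is any other primitive group.} This is the longest part of~\cite{P}.
It uses results of Espuelas on regular orbits and fixed spaces~\cite{Es91a}, three rounds
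of elimination of parameters, and GAP computations in the groups that survive. It yields
a base of size~$2$, which is more than Theorem~\ref{main} requires and which we do not
reprove. We show that three random points work with positive probability. This reduces
to four numerical evaluations that can be made by hand (Section~\ref{sec:rand}).

\smallskip
Call a point set $\Delta$ {\it distinguishing} for $\X$ if the only fission of $\X$ in which
$\Delta$ is a union of fibers is the complete one. In the language of~\cite{P}, such a set
exists exactly when the generalized base number is at most~$1$. The other results stated
in the introduction of~\cite{P} are the following two. The first extends a theorem of
Gluck~\cite{G83}.

\begin{theorem}\label{gen}
For every permutation group $G$ of odd order, $\inv(G)$ has a distinguishing set.
\end{theorem}

\begin{theorem}\label{alg}
In polynomial time one can decide whether an antisymmetric coherent configuration, or an
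arc colored tournament, is schurian, and if so find its automorphism group. The
isomorphisms between two schurian tournaments can also be found in polynomial time.
\end{theorem}

We deduce them in Section~\ref{sec:proofs}, by essentially the reductions of~\cite{P}.
No result of \cite{P}, \cite{EP02} or~\cite{Es91a} is assumed. Apart from elementary facts,
the proof of Theorem~\ref{main} uses the Feit--Thompson theorem and the three textbook
results listed at the beginning of Section~\ref{sec:lin}.

Several ideas are borrowed. The recovery of coordinates from the Hamming distance and the
estimate of indistinguishing numbers by fixed points come from \cite[Sections~7 and~8]{P}.
Random bases of coherent configurations go back to Babai~\cite{B81}. Marking the summands
of an imprimitive module by different orbits, and bounding fixed spaces by commutators,
are standard in work on bases of linear groups; see \cite{Es91b,S96,Y10}. The quadratic
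character is treated as a polynomial already by Carlitz~\cite{C60}, and Schur rings are
applied to cyclotomic schemes in \cite{EP02} and by Muzychuk~\cite{M20}.

\medskip
{\bf Notation.} Throughout, $V\ne0$ is a finite vector space over $\GF(p)$ with $p$ an odd
prime, and $V^*$ is its dual. For $K\le\GL(V)$ we write $Kv$ for the orbit of $v\in V$,
and $K_\varphi$ for the stabilizer of $\varphi\in V^*$. We put $K^\#=K\setminus\{1\}$. The
space of vectors fixed by an element or a subgroup $J$ of $K$ is denoted by $C(J)$.

\section{Coherent configurations and their bases}\label{sec:cc}

\subsection{Definitions}
The material of this subsection is standard; see~\cite{EP09}. A {\it coherent
configuration} $\X$ on a finite set $\Omega$ is a partition of $\Omega^2$ into {\it basic
relations} with three properties. The diagonal is a union of basic relations. The
transpose $r^*$ of a basic relation $r$ is basic. For basic $r$ and $r'$, the number of
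points $\gamma$ with $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in r'$ depends only on the
basic relation $r(\alpha,\beta)$ containing $(\alpha,\beta)$. Thus the complex matrices
constant on the basic relations are closed under both the ordinary and the entrywise
product.

Unions of basic relations are called {\it relations} of~$\X$. A {\it fiber} is a set whose
diagonal is a basic relation, and a point is {\it isolated} if it forms a fiber. If all
points are isolated, $\X$ is {\it complete}. A {\it fission} of $\X$ is a coherent
configuration that refines it. We constantly use the following consequences of the axioms.
\begin{itemize}
\item If $r$ is a relation and $\Delta$ is a union of fibers, then the number of
$r$-neighbors of $\alpha$ in $\Delta$ depends only on the fiber of~$\alpha$.
\item If $\alpha$ is isolated, then $r(\alpha,\beta)$ depends only on the fiber of~$\beta$.
\end{itemize}
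The restriction $\X_\Gamma$ of $\X$ to a union of fibers $\Gamma$ is a coherent
configuration. If an equivalence $E$ on $\Omega$ is a relation of~$\X$, the same is true of
the restriction to a class of~$E$, and of the {\it quotient} $\X/E$, whose basic relations
are the images of those of $\X$ in $(\Omega/E)^2$.

The orbits on $\Omega^2$ of a group $G\le\sym(\Omega)$ form a coherent configuration
$\inv(G)$, and configurations of this form are called {\it schurian}. An arc colored
tournament is {\it schurian} if the coarsest coherent configuration having its color
classes as relations is schurian.

\subsection{Good triples}
We call $\X$ {\it antisymmetric} if $r\ne r^*$ for every basic relation $r$ off the
diagonal. This holds for $\inv(G)$ exactly when $|G|$ is odd, and it passes to fissions,
restrictions and quotients. Inside a fiber, $r$ and $r^*$ have the same valency. Hence
{\it every fiber of an antisymmetric configuration has odd size}.

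A triple $(\alpha,\beta,\gamma)$ of not necessarily distinct points is {\it good} if
$\{\alpha,\beta,\gamma\}$ is a base and $r(\alpha,\beta)\ne r(\gamma,\alpha)$.

\begin{lemma}\label{triple}
If $(\alpha,\beta,\gamma)$ is a good triple of an antisymmetric configuration~$\X$, then
the set $\Delta=\{\alpha,\beta,\gamma\}$ is distinguishing.
\end{lemma}
\begin{proof}
Let $\Delta$ be a union of fibers of a fission $\Y$ of $\X$. If $\Delta$ were a fiber of
size~$3$, the basic relations of $\Y_\Delta$ would be the diagonal and the two directed
triangles, whence $r(\alpha,\beta)=r(\gamma,\alpha)$. As no fiber has size~$2$, all points
of the base $\Delta$ are isolated in~$\Y$.
\end{proof}

\subsection{Affine groups}
For $K\le\GL(V)$ of odd order, put $\X(K)=\inv(V\rtimes K)$. The basic relation containing
$(x,y)$ corresponds to the orbit $K(y-x)$. By antisymmetry,
\begin{equation}\label{minus}
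-v\notin Kv\qquad\text{for all } v\ne0.
\end{equation}
We call $(u,v)$ a {\it good pair} for $K$ if $(0,u,v)$ is a good triple of $\X(K)$, that is,
if $\{0,u,v\}$ is a base and $-v\notin Ku$. In that case $(v,u)$ and $(-u,-v)$ are also
good, and $(u,v)$ is good for every subgroup of~$K$.

\section{Primitive linear groups of odd order}\label{sec:lin}

Groups of odd order are solvable by the Feit--Thompson theorem. We need three more facts.
Let $H$ be a group of odd order acting faithfully and completely reducibly on a finite
vector space $M\ne0$ over a field of odd prime order.
\begin{enumerate}
\item[(G1)] $|H|\le |M|^{3/2}/\sqrt[3]{24}$. This is the P\'alfy--Wolf bound for odd order
\cite[Theorem~3.5]{MW}.
\item[(G2)] No $g\in H^\#$ satisfies $(g-1)^2=0$. This is the $p$-stability of groups of odd
order \cite[Section~3.8]{Go}.
\item[(G3)] The absolutely irreducible constituents of $M$ have odd degree. Indeed, for a
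solvable group these degrees divide the group order, by the Fong--Swan theorem.
\end{enumerate}

In the rest of this section $K\le\GL(V)$ is an irreducible primitive group of odd order.
Choose a maximal abelian normal subgroup $U$ of~$K$, and put $A=C_K(U)$ and $a=|K:A|$. Let
$W=F/U$ be maximal among the abelian normal subgroups of $K/U$ contained in $A/U$. The
next lemma is classical (cf.\ \cite{Su76,MW}); we recall its proof.

\begin{lemma}\label{structure}
The following statements hold.
\begin{enumerate}
\item $U$ spans a field $\FF=\GF(q)$, the group $K$ is $\FF$-semilinear, and $K/A$ acts
faithfully on~$\FF$.
\item Commutation is a nondegenerate alternating form $W\times W\to U$ preserved by~$A$.
The $K$-module $W$ is a direct sum of nondegenerate irreducible submodules, and $A/F$ acts
faithfully on it.
\item $|W|=e^2$, where $e\le D:=\dim_\FF V$ and each prime divisor of $e$ divides $q-1$.
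\item If $e=1$, then $D=1$, so that $K\le\GaL(1,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Clifford's theorem $V$ is a homogeneous $U$-module. This gives (1) and shows that $U$ is
cyclic.

By the choice of $U$, the group $W$ has no nontrivial isotropic $K$-invariant subgroup.
Hence every $K$-invariant subgroup is nondegenerate and is complemented by its orthogonal
complement. In particular $C_A(F)\cap F=U$, so $C_A(F)=U$ by solvability and the choice
of~$F$. If $g\in A$ centralizes~$W$, then $x\mapsto[x,g]$ defines a homomorphism $W\to U$. By
nondegeneracy it equals $x\mapsto[x,f]$ for some $f\in F$, so $g\in C_A(F)F=F$. This
proves~(2).

Coset representatives of $U$ in $F$ are eigenvectors, with distinct characters, for the
conjugation action of $F$ on $\operatorname{End}_\FF(V)$. So $|W|\le D^2$, and the rest of
(3) follows from~(2).

If $e=1$, then $A=U$ and $K=U\langle g\rangle$, where $g^a$ lies in the subfield fixed
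by~$g$. The norm onto this subfield is surjective, so $(\nu g)^a=1$ for some $\nu\in\FF$.
By Hilbert's Theorem~90, $\nu g$ fixes a vector $w\ne0$. Then $\FF w$ is $K$-invariant and
therefore equals~$V$.
\end{proof}

\begin{lemma}\label{bounds}
Let $e>1$. Then $e\ge5$, and
\begin{equation}\label{kst}
|K|\le k,\qquad |K_\varphi|\le s\ \ (0\ne\varphi\in V^*),\qquad
|(g-1)V|\ge t\ \ (g\in K^\#),
\end{equation}
where
\[
(k,s,t)=\begin{cases}
\bigl(aqe^2(e+1)/4,\ ae,\ q^{(e+1)/2}\bigr)&\text{if } e<25,\\[2pt]
\bigl(aqe^5/4,\ ae^4/2,\ q^{4e/9}\bigr)&\text{if } e\ge25.
\end{cases}
\]
\end{lemma}
\begin{proof}
Put $h=|A:F|$. Since $|U|$ is odd, $|K|=ahe^2|U|\le aqe^2h/2$.

A subgroup $J\le F$ that fixes a nonzero element of $V$ or $V^*$ meets $U$ trivially. So it
is abelian and embeds in $W$ as an isotropic subgroup. In particular $|F_\varphi|\le e$ and
$|K_\varphi|\le ahe$. Moreover, if $C(J)\ne0$, then by nondegeneracy $J$ acts on the
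subspaces $xC(J)$, $x\in F$, through $|J|$ distinct characters. Therefore
\begin{equation}\label{fixJ}
\dim_\FF C(J)\le D/|J|\qquad\text{for all } J\le F.
\end{equation}

If $g\in F^\#$, then $|C(g)|\le q^{D/3}$ by~\eqref{fixJ}. The same holds for
$g\in K\setminus A$: the subfield fixed by $g$ has at most $q^{1/3}$ elements, and vectors of
$C(g)$ independent over it remain independent over~$\FF$. In both cases
$|(g-1)V|\ge q^{2e/3}\ge t$.

Now let $g\in A\setminus F$. For $x\in F$ put $J_x=F\cap\langle g,g^x\rangle$. This group
fixes $C(g)\cap C(g^x)$ pointwise, so
\begin{equation}\label{fixg}
2\dim_\FF C(g)-D\le\dim_\FF C(J_x).
\end{equation}
Its image in $W$ is $g$-invariant and contains the image of $[g,x]$. By the choice of~$x$,
the latter can be any element of the nontrivial group $[W,g]$.

\smallskip
{\it Case $e<25$.} An irreducible summand of $W$ has dimension $2$ or $4$ over its prime
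field. Its absolutely irreducible constituents have a common degree, which is $1$ by~(G3).
So the summand can be identified with a field on which $K$ acts by multiplications. This
field is not $\GF(9)$, since $K$ would act on it trivially. Hence $e\notin\{3,15,21\}$, so
$e$ is $9$ or a prime $\ge5$, and $W=\GF(e^2)$ is irreducible.

The number $h$ divides $e+1$. For prime $e$ this holds because $A$ acts with
determinant~$1$, and for $e=9$ because $h$ is an odd divisor of~$80$. As $h$ is odd,
$h\le(e+1)/2$, and every nonidentity element of $A/F$ generates the field $\GF(e^2)$ and so
acts irreducibly on~$W$.

If $A_\varphi\not\le F$, this irreducibility forces $F_\varphi=1$. Thus
$|A_\varphi|\le\max\{e,h\}=e$ and $|K_\varphi|\le ae$. It also shows that some $J_x$ maps
onto~$W$, which is not isotropic. Then $C(J_x)=0$, and by~\eqref{fixg} the codimension of
$C(g)$ is at least $\lceil D/2\rceil\ge(e+1)/2$.

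\smallskip
{\it Case $e\ge25$.} The normal subgroup $A$ acts completely reducibly on each Sylow
subgroup of~$W$. So $h\le e^3/2$ by~(G1), which gives the first two bounds.

Let $M$ be a Sylow subgroup of $W$ on which $g$ acts nontrivially, viewed as a symplectic
space. Suppose that $g$ acts on $[M,g]$ as a scalar~$\lambda$. Then $(g-\lambda)(g-1)=0$
on~$M$. Since $\lambda^{-1}$ is also an eigenvalue and $g$ has odd order, $\lambda=1$. This
contradicts~(G2). So some nonzero element of $[M,g]$ is not an eigenvector of~$g$, and
$|J_x|\ge9$ for a suitable~$x$. By \eqref{fixJ} and~\eqref{fixg}, the codimension of $C(g)$
is at least $4D/9\ge4e/9$.
\end{proof}

\section{Bases in the linearly imprimitive case}\label{sec:imp}

\begin{theorem}\label{imprimitive}
Let $H\le\GL(V_0)$ and $L\le\sym(m)$ have odd order, where $|V_0|$ is odd and $L$ is
transitive. Suppose that $H$ has a good pair and $\inv(L)$ has a distinguishing set. Then
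the group $K=H\wr L\le\GL(V_0^m)$ has a good pair.
\end{theorem}
\begin{proof}
Let $(u,v)$ be the good pair and $\Delta$ the distinguishing set. Interchanging $u$ and $v$
if necessary, we assume $u\ne0$. Put $\eta_i=1$ for $i\in\Delta$ and $\eta_i=-1$ otherwise.
We claim that the vectors
\[
\hat u=(\eta_1u,\dots,\eta_mu),\qquad \hat v=(\eta_1v,\dots,\eta_mv)
\]
form a good pair for $K$.

As $m$ is odd, one sign $\eta$ is in the majority. More than half of the coordinates of any
vector in $K\hat u$ lie in $\eta Hu$. More than half of the coordinates of $-\hat v$ equal
$-\eta v$, which is not in $\eta Hu$. Thus $-\hat v\notin K\hat u$.

Let $\Y$ be a fission of $\X(K)$ in which $0$, $\hat u$ and $\hat v$ are isolated. The
Hamming distance $\partial$ on $V_0^m$ is constant on the basic relations. Let $\iota_i(w)$
be the vector with $w$ in position $i$ and zeros elsewhere. For $w\ne0$ we have
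\begin{equation}\label{ham}
x_i=w\quad\Longleftrightarrow\quad\partial(x,\iota_i(w))<\partial(x,0).
\end{equation}
Hence, for every isolated point $x$, the set $\Lambda(x)=\{\iota_i(x_i):x_i\ne0\}$ is a union
of fibers of~$\Y$.

Put $N_i=\iota_i(Hu)$. The set $N=N_1\cup\dots\cup N_m$ is a $K$-orbit, and so is a union of
fibers. The condition $\partial\le1$ defines an equivalence $E$ on $N$ with classes~$N_i$.
If $x\in N_i$ and $y\in N_j$ with $i\ne j$, then $y-x$ has exactly two nonzero coordinates:
the $i$th lies in $-Hu$ and the $j$th in~$Hu$. These orbits differ by~\eqref{minus}, so the
$K$-orbit of $y-x$ determines the $L$-orbit of $(i,j)$. Therefore $\Y_N/E$ is a fission of
$\inv(L)$. In it $\Delta$ is a union of fibers, being the image of $N\cap\Lambda(\hat u)$.
So $\Y_N/E$ is complete, and each $N_i$ is a union of fibers of~$\Y$.

The axis $\iota_i(V_0)$ consists of the points within distance $1$ both of $0$ and of a point
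of~$N_i$. So it is a union of fibers too. The restriction of $\Y$ to it is a fission of
$\X(H)$. Intersecting the axis with $\Lambda(\hat u)$ and $\Lambda(\hat v)$, we see that the
points of the base $\{0,\eta_iu,\eta_iv\}$ are isolated in this restriction. Thus all points
of all axes are isolated. By~\eqref{ham}, the fiber of any point now determines its
coordinates, and $\Y$ is complete.
\end{proof}

\section{Bases in the semilinear case}\label{sec:semi}

Let $V=\FF=\GF(q)$ with $q=p^d$, and let $K\le\GaL(1,q)$ have odd order. Fix a generator
$\theta$ of~$\FF^\times$, and let $\chi$ be the quadratic character of~$\FF$, with
$\chi(0)=0$. Each element of $K$ multiplies $\chi$ by a sign. Since $|K|$ is odd, $K$
preserves~$\chi$.

\begin{lemma}\label{ratio}
Let $\Y$ be a fission of $\X(K)$ in which $0$ is isolated. If two pairs $(x,y)$ and
$(x',y')$ of nonzero elements lie in the same basic relation of~$\Y$, then $y/x$ and $y'/x'$
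are conjugate over $\GF(p)$.
\end{lemma}
\begin{proof}
Let $\A$ be the space of complex functions $g$ on $\FF^\times$ for which the matrix
$(g(y/x))_{x,y}$ is constant on the basic relations of~$\Y_{\FF^\times}$. We must show that
the values at $x$ of the functions in $\A$ determine $x$ up to conjugacy. The space $\A$
contains the constants and is closed under pointwise product and under convolution. It
also contains $f(x)=\chi(1-x)$, because $f(y/x)=\chi(x-y)\chi(x)$.

Let $\zeta$ be a primitive complex $(q-1)$th root of unity, and let $\omega$ be the character
of $\FF^\times$ with $\omega(\theta)=\zeta$. Write functions as
$g=\sum_{j=0}^{q-2}g_j\omega^j$. Closure under convolution means closure under the product
$g\circ g'=\sum_jg_jg'_j\omega^j$. Call a set $J$ of residues modulo $q-1$ {\it admissible}
if $\omega_J=\sum_{j\in J}\omega^j$ belongs to~$\A$. By polynomial interpolation with respect
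to~$\circ$, the set $\{j:g_j\in Z\}$ is admissible for every $g\in\A$ and every
$Z\subset\mathbb C\setminus\{0\}$. The set $\{0\}$ is admissible. If $J$ and $J'$ are
admissible, then so are $J\cap J'$, $J\setminus J'$ and the sumset $J+J'$, the last being
the set of indices of the nonzero coefficients of $\omega_J\omega_{J'}$.

Let $\pi:\mathbb Z[\zeta,1/(q-1)]\to\FF$ be the ring homomorphism taking $\zeta$
to~$\theta$. By Fourier inversion its domain contains all the~$f_j$. With $m=(p-1)/2$ we
have, for all $x\in\FF^\times$,
\[
\sum_{j=0}^{q-2}\pi(f_j)x^j=\pi(f(x))=(1-x)^{(q-1)/2}=\prod_{i=0}^{d-1}(1-x^{p^i})^m.
\]
These polynomials have degree less than $q-1$, so their coefficients agree. Thus
\begin{equation}\label{coef}
\pi(f_j)=\prod_{i=0}^{d-1}(-1)^{j_i}\binom m{j_i},
\end{equation}
where $j_0,\dots,j_{d-1}$ are the digits of $j$ in base~$p$. (This is a classical congruence
for Jacobi sums.) So the admissible set $B=\{j:\pi(f_j)\ne0\}$ consists of the numbers all
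of whose digits are at most~$m$.

Let $B_l$ be the set of elements of $B$ with digit sum~$l$, and put $B'=B\setminus\{0\}$. Two
elements of $B$ add without carries, and their sum is at most $q-1$. Hence
\[
B_0=\{0\},\qquad B_1=B'\setminus(B'+B'),\qquad B_{l+1}=B'\cap(B_l+B_1).
\]
So every $B_l$ is admissible, and $f\circ\omega_{B_l}\in\A$. By~\eqref{coef}, the following
identity holds in $\FF[T]$:
\[
\sum_{l\ge0}\pi\bigl((f\circ\omega_{B_l})(x)\bigr)\,T^l=\prod_{i=0}^{d-1}(1-x^{p^i}T)^m.
\]
The values at $x$ of the functions in $\A$ therefore determine this polynomial. Its
reciprocal roots are the conjugates of~$x$.
\end{proof}

\begin{theorem}\label{semilinear}
For odd $q$, every subgroup $K$ of odd order in $\GaL(1,q)$ has a good pair.
\end{theorem}
\begin{proof}
By~\eqref{minus} we can choose $v\in\{\theta,-\theta\}$ such that $-v$ is not in the
$K$-orbit of~$1$. Let $\Y$ be a fission of $\X(K)$ in which $0$, $1$ and $v$ are isolated.
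Since $-1$ is conjugate only to itself, Lemma~\ref{ratio} shows that $-v$ is isolated. So
$\theta$ is isolated.

Suppose that $\theta^{l-1}$ and $\theta^l$ are isolated, and let $y$ lie in the fiber of
$\theta^{l+1}$. By Lemma~\ref{ratio}, $y/\theta^l=\theta^{p^i}$ and
$y/\theta^{l-1}=\theta^{2p^j}$ for some $0\le i,j<d$. Thus $1+p^i\equiv2p^j\pmod{q-1}$. Both
sides lie between $1$ and $q-1$, so they are equal, which forces $i=0$. Hence
$y=\theta^{l+1}$. By induction all powers of $\theta$ are isolated, and $(1,v)$ is a good
pair.
\end{proof}

\section{Indistinguishing numbers and random bases}\label{sec:rand}

\begin{lemma}\label{random}
Let $K\le\GL(V)$ have odd order, and let $k,s,t$ be positive numbers satisfying~\eqref{kst}.
Put $n=|V|$ and $\eps=k/t$. If
\[
t\le n/2,\qquad\eps\le1/3,\qquad\eps\,(k^2/n+s\eps)\le1,
\]
then $K$ has a good pair.
\end{lemma}
\begin{proof}
Put $I_g=(g-1)V$, and for $z\in V$ define
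\[
\mu(z)=\sum_{g\in K^\#:\ z\in I_g}\frac1{|I_g|}\le\eps.
\]
Let $z\ne0$. A point $\alpha$ satisfies $r(\alpha,x)=r(\alpha,x+z)$ only if
$(g-1)(x-\alpha)=z$ for some $g\in K^\#$. So the proportion of such points $\alpha$ is at
most~$\mu(z)$.

A linear form vanishes on $I_g$ exactly when $g$ fixes it, and $n/|I|$ forms vanish on a
subspace~$I$. Treating $\varphi=0$ separately in the inequality, we obtain
\begin{align*}
\sum_z\mu(z)^2&=\sum_{g,g'\in K^\#}\frac1{|I_g+I_{g'}|}
=\frac1n\sum_{\varphi\in V^*}(|K_\varphi|-1)^2\\
&\le\frac{k^2}n+\frac sn\sum_{\varphi\in V^*}(|K_\varphi|-1)
=\frac{k^2}n+s\sum_{g\in K^\#}\frac1{|I_g|}\le\frac{k^2}n+s\eps.
\end{align*}
Consequently $\sum_z\mu(z)^3\le1$.

Choose $\alpha,\beta,\gamma\in V$ uniformly and independently, and let $\Y$ be the coarsest
fission of $\X(K)$ in which they are isolated. Let $Q$ be the number of ordered pairs of
distinct points lying in a common fiber of~$\Y$. The points $x$ and $x+z$, $z\ne0$, share a
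fiber with probability at most $\mu(z)^3$. So the expectation of $Q$ is at most~$n$.

Suppose that $\Y$ is not complete, and let $x\ne y$ share a fiber. Every isolated point $w$
satisfies $r(w,x)=r(w,y)$, so there are at most $\eps n\le n/3$ isolated points. Every other
point lies in a fiber of size at least~$3$. Hence $Q\ge4n/3$. By Markov's inequality this
happens with probability at most~$3/4$.

Finally, $r(\alpha,\beta)=r(\gamma,\alpha)$ has probability at most $k/n\le1/6$. Since
$3/4+1/6<1$, a good triple exists. After a translation we may take $\alpha=0$.
\end{proof}

\begin{theorem}\label{primitive}
Every irreducible primitive group $K\le\GL(V)$ of odd order has a good pair.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:lin}. If $e=1$, apply Lemma~\ref{structure}(4) and
Theorem~\ref{semilinear}. Otherwise take $k,s,t$ from Lemma~\ref{bounds}. Then
$n\ge q^e\ge2t$, so by Lemma~\ref{random} it is enough to check that
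\[
\eps=k/t\le1/3\qquad\text{and}\qquad\delta:=\eps\,(k^2/q^e+s\eps)\le1.
\]
We regard $\eps$ and $\delta$ as functions of $e$, $q$ and~$a$.

Put $q_0=11$ if $e\in\{5,25\}$, and $q_0=7$ otherwise. Then $q\ge aq_0$. For $a=1$ this holds
because $q-1$ is even and is divisible by the prime divisors of~$e$. For $a\ge3$ the odd
number $q$ is an $a$th power, so $q\ge11a$ unless $q=27$; in that case $5\nmid e$ and
$aq_0=21$.

Put $x=q/q_0\ge a$. Passing from $(q_0,1)$ to $(q,a)$ multiplies $k$ by at most~$x^2$, $s$ by
at most~$x$, $t$ by at least~$x^3$, and $q^e$ by at least~$x^5$. So it increases neither
$\eps$ nor~$\delta$, and we may assume that $(q,a)=(q_0,1)$.

Let $q=7$. Within each of the ranges $7\le e<25$ and $e\ge27$, replacing $e$ by $e+2$
multiplies $k$ by less than~$2.2$, $s$ by less than~$2$, $t$ by more than~$5$, and $q^e$
by~$49$. Again $\eps$ and $\delta$ do not increase. As $e$ is odd, four cases remain:
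\[
\begin{array}{cc|ccc|cc}
e&q&k&s&t&\eps&\delta\\ \hline
5&11&412.5&5&11^3&<0.31&<0.81\\
7&7&686&7&7^4&2/7&36/49\\
25&11&<2.7\cdot10^7&<2\cdot10^5&>11^{11}&<10^{-4}&<0.01\\
27&7&<2.52\cdot10^7&<2.66\cdot10^5&7^{12}&<1.83\cdot10^{-3}&<0.9
\end{array}
\]
Both inequalities hold in each of them.
\end{proof}

\section{The proofs of Theorems~\ref{main}, \ref{gen} and~\ref{alg}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{main}}\label{ss:main}
Degree $1$ is trivial. We show by induction on the degree that {\it $\inv(G)$ has a good
triple for every primitive group $G$ of odd order and degree greater than~$1$}.

Since $G$ is solvable, $G=V\rtimes K$, where $|V|$ is odd and $K\le\GL(V)$ is irreducible. If
$K$ is primitive, apply Theorem~\ref{primitive}.

Otherwise $K$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_m$ with
$m>1$. Take $m$ as small as possible. Then the group $L$ induced on the set of summands is
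primitive. The group $H$ induced on $V_1$ by its stabilizer is irreducible, so $V_1\rtimes H$
is primitive too. We can identify $V$ with $V_1^m$ so that $K\le H\wr L$. Both $|V_1|$ and
$m$ are less than~$|V|$. By induction and Lemma~\ref{triple}, $H$ has a good pair and
$\inv(L)$ has a distinguishing set. Theorem~\ref{imprimitive} gives a good pair for $H\wr L$,
and hence for~$K$.\qed

\subsection{Proof of Theorem~\ref{gen}}
We use induction on the degree, the case of degree $1$ being trivial. For primitive $G$,
combine Subsection~\ref{ss:main} with Lemma~\ref{triple}. For intransitive $G$, take the union
of distinguishing sets of the transitive constituents.

Now let $G$ be transitive, with a nontrivial invariant equivalence $E$ whose classes are
$\Gamma_1,\dots,\Gamma_m$. Put $\X=\inv(G)$. The configurations $\X/E$ and $\X_{\Gamma_i}$
come from groups of odd order and smaller degree. So they have distinguishing sets
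$\Lambda\subset\{1,\dots,m\}$ and $\Delta_i\subset\Gamma_i$. By transitivity we can take all
$\Delta_i$ of the same size. Let $\Delta$ meet $\Gamma_i$ in $\Delta_i$ if $i\in\Lambda$, and
in $\Gamma_i\setminus\Delta_i$ otherwise.

Let $\Delta$ be a union of fibers of a fission $\Y$ of~$\X$. Since $|\Gamma_i|$ is odd, the
number $|\Delta\cap\Gamma_i|$ tells whether $i\in\Lambda$. So $\Lambda$ is a union of fibers
of $\Y/E$, and this quotient is complete. Then each $\Gamma_i$, and hence each $\Delta_i$, is
a union of fibers of~$\Y$. Thus every $\Y_{\Gamma_i}$ is complete, and so is~$\Y$.\qed

\subsection{Proof of Theorem~\ref{alg}}
We use two polynomial-time algorithms. The Weisfeiler--Leman algorithm~\cite{W76} finds the
coarsest coherent configuration refining a coloring of $\Omega^2$, and names its colors in an
isomorphism-invariant way. The Babai--Luks algorithm~\cite{BL83} finds the isomorphisms
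between two such colorings that lie in a given coset of a solvable permutation group. Cosets
are given by a representative and generators.

Let $c$ be a coloring of $\Omega^2$ whose classes form an antisymmetric coherent
configuration~$\X$, and let $c'$ be any coloring of $(\Omega')^2$. The following procedure
either finds the set $\iso(c,c')$ of color preserving bijections, or correctly reports that
$\X$ is not schurian. It returns the empty set at once if $|\Omega|\ne|\Omega'|$. Restrictions
and quotients of schurian configurations are schurian, so a negative report from a recursive
call is passed on.

\smallskip
{\bf Step 1.} Search for a base of $\X$ of size at most~$3$. If there is one, try all its
images in~$\Omega'$. For each of them the Weisfeiler--Leman algorithm leaves at most one
bijection to test. Return those that preserve the colors.

{\bf Step 2.} Otherwise, if $\X$ has several fibers, let $\Gamma$ be one of them, and let
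$\Gamma'\subset\Omega'$ be the set of points with the same diagonal color. Recursively find
the isomorphisms $\Gamma\to\Gamma'$ and $\Omega\setminus\Gamma\to\Omega'\setminus\Gamma'$. The
product of the two sets contains $\iso(c,c')$, and it is empty or a coset of a group of odd
order. Finish with the Babai--Luks algorithm.

{\bf Step 3.} If $\X$ has one fiber, let $E$ be minimal among the equivalences generated by a
basic relation off the diagonal. If $\X$ is schurian, then the classes of $E$ are minimal
blocks. So the restrictions of $c$ to them are pairwise isomorphic, and by
Theorem~\ref{main} they have bases of size at most~$3$. Check this as in Step~1, and report
that $\X$ is not schurian if it fails.

Next check that the colors of $E$ define an equivalence on $\Omega'$ whose classes are
isomorphic to a class $\Gamma$ of~$E$; if not, return the empty set. On both sides, color each
pair of classes by the set of colors occurring between them, and recursively find the
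isomorphisms of the quotients. Consider the bijections $\Omega\to\Omega'$ that induce one of
these and restrict to an isomorphism on each class. This set contains $\iso(c,c')$, and it is
empty or a coset of the odd order group $\aut(\X_\Gamma)\wr\aut(\X/E)$. Finish with the
Babai--Luks algorithm.

\smallskip
There are fewer than $2|\Omega|$ calls in all, so the running time is polynomial. To test
schurity and find $\aut(\X)$, take $c'=c$ and compare the basic relations with the orbits of
the resulting group. For tournaments, apply this to their Weisfeiler--Leman colorings, which
are antisymmetric and have the same isomorphisms as the tournaments.\qed

\end{document}
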